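\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf e}
\newcommand{\f}{\mathbf f}
\newcommand{\X}{\mathbf X}

\title{A short proof of the large deviation principle for\\ the degree structure in preferential attachment schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choi and Sethuraman proved finite- and infinite-dimensional sample path large deviation principles for the degree distribution in time-dependent linear preferential attachment schemes. We give a short, self-contained proof of both results under the original hypotheses. The upper and lower bounds each come from comparing the process with a sequence of independent steps. The main difficulty, that transition probabilities vanish on the boundary of the state space, is removed by one explicit interpolation between the target path and a straight line, with weight $\min(1,\sqrt{\delta/t})$.
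\end{abstract}

\section{Introduction and results}

In a preferential attachment network, each arriving vertex links to an older one, favoring those of high degree. When the preference is linear, the degree distribution typically approaches a power law \cite{BA,BRST}. If only the degrees matter, vertices can be replaced by urns and incoming links by balls, as in \cite{CHJ}.

Large deviations for the number of leaves were obtained by Bryc, Minda and Sethuraman \cite{BMS}. Choi and Sethuraman \cite{CS} then proved a large deviation principle (LDP) for the evolution of the whole degree distribution, allowing time-dependent parameters and initial configurations of any size up to the order of the time horizon. Their proof uses the stochastic control representation and weak convergence theory of Dupuis and Ellis \cite{DE}. Most of the work is in the lower bound. An urn of a given size can be selected only if one is present, so the logarithms of the transition probabilities are unbounded, and the process may start where they blow up. In \cite{CS} the target path is modified three times: by a convex combination, a polygonal approximation and an initial layer. It is then tracked by a feedback control that switches off near the boundary, and the errors are estimated with a stopped martingale.

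The purpose of this article is to give an elementary proof of the same theorems. We record the evolution as a word in a finite alphabet, and compare the probability of each word with its probability under independent letters. For the lower bound we modify the target path $\varphi$ only once, replacing it by
\[
\psi=(1-\theta)\varphi+\theta\ell,\qquad \theta(t)=\min\bigl(1,\sqrt{\delta/t}\,\bigr),
\]
where $\ell$ is a straight line pointing into the interior. Up to time $\delta$ the path $\psi$ is this line, which one explicit word follows. After time $\delta$, both its position and its velocity stay away from the boundary, so the comparison with independent letters involves only bounded functions. Convexity of relative entropy bounds the total extra cost by $O(\sqrt\delta)$. No result from large deviation theory is assumed, and the only probabilistic estimate used is Chebyshev's inequality.

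Several ingredients have earlier sources. Change of measure goes back to Cram\'er. Franchini \cite{F} combines it with Varadhan's lemma for two-color urns, and it is applied to a preferential attachment model with fitness in \cite{DMN}. Mixing with an interior path, with a \emph{constant} weight, is used in \cite{CS} and in work on occupancy and mean field models \cite{DNW,DRW}. A deterministic initial segment also appears in \cite{CS}. Leaving the boundary by repeating a fixed sequence of jumps is a device from the theory of jump processes with vanishing rates; see \cite{AAPR}, which builds on \cite{SW}. The theorem of \cite{AAPR} concerns continuous time and time-independent Lipschitz rates, and does not cover the present model. Our passage to infinite dimensions follows the projective argument of \cite{CS}. The step we have not found elsewhere is the decaying weight of Lemma~\ref{interp}, which does the work of all three path modifications.

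\subsection{Model}

Fix functions $p$ and $\beta$ on $[0,1]$. For each $n\ge1$, start from a given finite, nonempty collection of urns, each holding finitely many balls, possibly none. At step $j+1$, for $0\le j<n$, adjoin an empty urn and then place one ball. With probability $p(j/n)$ it goes to the new urn. Otherwise it goes to an old urn, one with $b$ balls being chosen with probability proportional to $b+\beta(j/n)$. The Barab\'asi--Albert tree corresponds to $p\equiv0$, $\beta\equiv1$.

Let $Z_i^n(j)$ be the number of urns with $i$ balls after $j$ steps, and put
\[
c_i^n=Z_i^n(0)/n,\qquad c^n=\sum_{i\ge0}c_i^n,\qquad \tilde c^n=\sum_{i\ge0}ic_i^n .
\]
The hypotheses are those of \cite{CS}.
\begin{itemize}
\item[(LIM)] $c_i^n\to c_i$ for every $i$, and $\tilde c^n\to\tilde c=\sum_i ic_i<\infty$.
\item[(ND)] $p$ and $\beta$ are piecewise continuous, $0\le p\le p_0<1$ and $0<\beta_0\le\beta\le\beta_1<\infty$.
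\end{itemize}
Since $\sum_{i\ge A}c_i^n\le\tilde c^n/A$, we also have $c^n\to c=\sum_ic_i<\infty$.

Let $\X^{n,\infty}$ be the path that equals $(Z_i^n(j)/n)_{i\ge0}$ at time $j/n$ and is linear in between. For $d\ge0$, let $\X^{n,d}$ be the $\R^{d+2}$-valued path obtained by keeping coordinates $0,\dots,d$ and summing the others into coordinate $d+1$. Then $\X^{n,d}(0)\to\mathbf c^d=(c_0,\dots,c_d,\sum_{i>d}c_i)$.

For fixed $d$, say that an urn with $b$ balls has \emph{class} $\min(b,d+1)$. Write $\e_0,\dots,\e_{d+1}$ for the unit vectors of $\R^{d+2}$. A step whose ball goes to an urn of class $i$ changes the vector of class counts by
\[
\f_i=\e_0-\e_i+\e_{i+1}\quad(0\le i\le d),\qquad \f_{d+1}=\e_0 .
\]
Set $\sigma(t)=(1+\beta(t))t+\tilde c+c\beta(t)$, and for $t>0$ and $x\in\R^{d+2}$ define
\begin{equation}\label{u}
\begin{aligned}
u_i(t,x)&=p(t)1_{\{i=0\}}+(1-p(t))\frac{(i+\beta(t))x_i}{\sigma(t)}\qquad(0\le i\le d),\\
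u_{d+1}(t,x)&=1-\sum_{i=0}^d u_i(t,x).
\end{aligned}
\end{equation}
Note that $u$ is affine in $x$. Define $\sigma^n$ and $u^n$ in the same way, for $t\ge0$, with $c^n,\tilde c^n$ in place of $c,\tilde c$. The total weight of the urns after $j$ steps is $n\sigma^n(j/n)>0$. So, given the past, the class of the urn receiving the next ball has law $u^n(j/n,\X^{n,d}(j/n))$.

\subsection{Results}

A sequence $Y^n$ satisfies the LDP with good rate function $J$ if the sets $\{J\le\alpha\}$, $\alpha<\infty$, are compact and, for open $G$ and closed $C$,
\[
\liminf_n\frac1n\log P(Y^n\in G)\ge-\inf_GJ,\qquad
\limsup_n\frac1n\log P(Y^n\in C)\le-\inf_CJ .
\]

Let $\Delta$ be the set of probability vectors on $\{0,\dots,d+1\}$. For $a,b\in\Delta$ let $R(a\|b)=\sum_ia_i\log(a_i/b_i)\in[0,\infty]$, where terms with $a_i=0$ vanish. This relative entropy is jointly convex. Let $F$ be the matrix with columns $\f_0,\dots,\f_{d+1}$, and write $[y]_i=y_0+\dots+y_i$. We have $[Fv]_{d+1}=[v]_{d+1}$ and $[Fv]_i=[v]_{d+1}-v_i$ for $i\le d$, so $F$ is invertible.

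Let $\Gamma_d$ be the convex set of Lipschitz paths $\varphi:[0,1]\to[0,\infty)^{d+2}$ such that $\varphi(0)=\mathbf c^d$ and the \emph{velocity} $v=F^{-1}\dot\varphi$ lies in $\Delta$ almost everywhere. Explicitly,
\begin{equation}\label{v}
v_i=1-[\dot\varphi]_i\quad(0\le i\le d),\qquad v_{d+1}=1-\sum_{i=0}^d\bigl(1-[\dot\varphi]_i\bigr).
\end{equation}
For such paths $u(t,\varphi(t))\in\Delta$; see \eqref{low} below. Define
\[
L_d(t,\varphi)=R\bigl(v(t)\,\|\,u(t,\varphi(t))\bigr),\qquad I_d(\varphi)=\int_0^1L_d(t,\varphi)\,dt
\]
for $\varphi\in\Gamma_d$, and $I_d=\infty$ elsewhere.

\begin{theorem}[Finite-dimensional LDP; {\cite[Theorem 1.2]{CS}}]\label{fin}
Under \textup{(LIM)} and \textup{(ND)}, for each $d\ge0$, the paths $\X^{n,d}$ satisfy the LDP in $C([0,1];\R^{d+2})$ with the convex, good rate function $I_d$.
\end{theorem}

Give $\mathcal X=\prod_{i\ge0}C([0,1];\R)$ the product topology, and for $\xi\in\mathcal X$ put
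\[
(\pi_d\xi)(t)=\bigl(\xi_0(t),\dots,\xi_d(t),\,t+c-[\xi(t)]_d\bigr).
\]
Let $\Gamma^\infty$ consist of those $\xi$ whose coordinates are nonnegative and Lipschitz, with $\xi_i(0)=c_i$, and for which $v_i=1-[\dot\xi]_i$ satisfies $v_i\ge0$ and $\sum_{i\ge0}v_i\le1$ almost everywhere. Define
\[
I^\infty(\xi)=\int_0^1\lim_{d\to\infty}L_d(t,\pi_d\xi)\,dt
\]
for $\xi\in\Gamma^\infty$, and $I^\infty=\infty$ elsewhere. The existence of the limit is shown in Section~\ref{secinf}.

\begin{theorem}[Infinite-dimensional LDP; {\cite[Theorem 1.4]{CS}}]\label{inf}
Under \textup{(LIM)} and \textup{(ND)}, the paths $\X^{n,\infty}$ satisfy the LDP in $\mathcal X$ with the convex, good rate function $I^\infty$.
\end{theorem}

\begin{remark}
Substituting \eqref{u} and \eqref{v} gives the rate functions as displayed in \cite{CS}. The domains there carry some further conditions, all of which are automatic. Indeed, $[\dot\varphi]_i=1-v_i\in[0,1]$, and so each coordinate is $1$-Lipschitz. The identity $\sum_{i\le d+1}i\dot\varphi_i=\sum_{i\le d}v_i$ is summation by parts. The mass condition $\sum_i\xi_i(t)=t+c$ follows from \eqref{tail} below.
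\end{remark}

We prove Theorem~\ref{fin} in Section~\ref{secfin} and deduce Theorem~\ref{inf} in Section~\ref{secinf}.

\section{Proof of Theorem \ref{fin}}\label{secfin}

We begin with the usual reduction to local estimates; compare \cite[Theorem 4.1.11]{DZ}.

\begin{lemma}\label{local}
Let $Y^n$ take values in a fixed compact subset $K$ of a metric space, and let $J$ map the space to $[0,\infty]$. Suppose that for every point $x$, with $N$ ranging over its open neighborhoods,
\begin{align}
\inf_N\limsup_n\frac1n\log P(Y^n\in N)&\le-J(x),\tag{U}\\
\inf_N\liminf_n\frac1n\log P(Y^n\in N)&\ge-J(x).\tag{L}
\end{align}
Then $Y^n$ satisfies the LDP with good rate function $J$.
\end{lemma}

\begin{proof}
The bound for open sets is (L). If $J(x)>\alpha$, then (U) gives an open $N_x\ni x$ for which the limit superior is less than $-\alpha$. For closed $C$ and $\alpha<\inf_CJ$, cover $C\cap K$ by finitely many $N_x$; this proves the bound for closed sets. By (L), $J>\alpha$ throughout $N_x$, so $J$ is lower semicontinuous. Also by (L), $J=\infty$ off $K$. Hence the level sets are compact.
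\end{proof}

Fix $d$, and let $\|\cdot\|$ be the maximum over coordinates and times. The paths $\X^{n,d}$ have $1$-Lipschitz coordinates and bounded initial values, so they lie in one compact set. The function $I_d$ is convex, because $R$ is convex and $v$ and $u$ are affine in $\varphi$. It remains to prove (U) and (L) for $I_d$.

Choose $\kappa\in(0,1]$ such that $\kappa\sigma(t)$ and $\kappa\sigma^n(t)$ are at most $(1-p_0)\beta_0$ for all $n$ and $t$. Each $\f_i$ satisfies $\sum_k(\f_i)_k=1$ and $\sum_kk(\f_i)_k\le1$. Hence $\sum_{k=0}^{d+1}(k+\beta(t))\varphi_k(t)\le\sigma(t)$ for $\varphi\in\Gamma_d$. This gives $u_i\ge(1-p)(i+\beta)\varphi_i/\sigma$ for $i=d+1$ as well as for $i\le d$, and therefore
\begin{equation}\label{low}
u_i(t,\varphi(t))\ge\kappa\varphi_i(t)\qquad(\varphi\in\Gamma_d,\ 0\le i\le d+1,\ t>0).
\end{equation}
Similarly, every urn has weight at least $\beta_0$, so for any history of positive probability
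\begin{equation}\label{lown}
u_i^n\bigl(j/n,\X^{n,d}(j/n)\bigr)\ge\kappa\,\X_i^{n,d}(j/n)\qquad(0\le i\le d+1).
\end{equation}

Let $W_j$ be the class of the urn that receives the $j$th ball, just before it does so. For a word $w\in\{0,\dots,d+1\}^n$, write $P(w)$ for the probability that $W=w$. Let $\varphi^w$ be the path that starts at $\X^{n,d}(0)$ and has slope $\f_{w_j}$ on the cell $[\frac{j-1}n,\frac jn)$, so that $\X^{n,d}=\varphi^W$. On that cell put
\[
v^w(t)=\e_{w_j},\qquad \rho^w(t)=u^n\bigl(\tfrac{j-1}n,\varphi^w(\tfrac{j-1}n)\bigr).
\]
If $P(w)>0$, multiplying conditional probabilities gives
\[
\frac1n\log P(w)=\int_0^1\sum_iv_i^w\log\rho_i^w\,dt .
\]
For measurable $q:[0,1]\to\Delta$, let $q^n$ equal the average of $q$ on each cell. By Lebesgue's differentiation theorem, $q^n\to q$ almost everywhere.

We write $w\to\varphi$ for a sequence of words whose lengths $n$ tend to infinity and for which $\|\varphi^w-\varphi\|\to0$. Suppose a strict inequality holds eventually along every such sequence from a given family of words. Then, for some $r>0$, it holds for all words of the family with $n\ge1/r$ and $\|\varphi^w-\varphi\|<r$. Otherwise, counterexamples for $r=1,\frac12,\frac13,\dots$ would form a sequence $w\to\varphi$. We use this observation once in each bound.

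\begin{lemma}\label{conv}
Let $w\to\varphi$, where $\varphi\in\Gamma_d$ has velocity $v$. Then $\rho^w(t)\to u(t,\varphi(t))$ almost everywhere. If $g^w:[0,1]\to\R^{d+2}$ are measurable, uniformly bounded and converge almost everywhere to $g$, then
\[
\int_0^1\sum_iv_i^wg_i^w\,dt\to\int_0^1\sum_iv_ig_i\,dt .
\]
\end{lemma}

\begin{proof}
By (LIM), the first limit holds at every $t\in(0,1)$ where $p$ and $\beta$ are continuous. For the second, bounded convergence lets us replace $g^w$ by $g$. Since $\int_s^tv^w=F^{-1}(\varphi^w(t)-\varphi^w(s))\to\int_s^tv$, the claim holds for step functions $g$. These are dense in $L^1$, and $0\le v_i^w,v_i\le1$.
\end{proof}

\subsection{Upper bound}

Suppose $w\to\varphi$ with $P(w)>0$. Then $\varphi\ge0$, $\varphi(0)=\mathbf c^d$, and the difference quotients of $\varphi$ lie in the compact convex set $F\Delta$. Thus $\varphi\in\Gamma_d$. So a path outside $\Gamma_d$ has a neighborhood of probability zero for all large $n$, and (U) holds there.

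Now let $\varphi\in\Gamma_d$ have velocity $v$. For $0<\eps<1$ put $q_i=(1-\eps)v_i+\eps/(d+2)$. Let $Q$ be the law of $n$ independent letters, the $j$th distributed according to the value of $q^n$ on the $j$th cell. If $w\to\varphi$ with $P(w)>0$, then Lemma~\ref{conv} gives
\[
\frac1n\log\frac{P(w)}{Q(w)}\le\int_0^1\sum_iv_i^w\log\frac{\rho_i^w+\eps}{q_i^n}\,dt
\;\longrightarrow\;-I^\eps,\qquad
I^\eps:=\int_0^1\sum_iv_i\log\frac{q_i}{u_i(t,\varphi(t))+\eps}\,dt .
\]
Hence there is $r>0$ such that $P(w)\le e^{-n(I^\eps-\eps)}Q(w)$ whenever $n$ is large and $\|\varphi^w-\varphi\|<r$. Summing over these words,
\[
\limsup_n\frac1n\log P\bigl(\|\X^{n,d}-\varphi\|<r\bigr)\le-I^\eps+\eps .
\]
Finally, as $\eps\downarrow0$, monotone convergence gives
\[
I^\eps\ge\log(1-\eps)+\int_0^1\sum_iv_i\log\frac{v_i}{u_i(t,\varphi(t))+\eps}\,dt\;\longrightarrow\;I_d(\varphi).
\]
This proves (U).

\subsection{Lower bound}

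\subsubsection{Step 1: A word that fills every class}

Call the word $(0,1,\dots,i)$ a \emph{run}. Let a \emph{round} $B$ be the concatenation of the runs with $i=0,\dots,d+1$:
\[
B=(0)\,(0,1)\,(0,1,2)\cdots(0,1,\dots,d+1).
\]
One may think of a round as filling $d+2$ empty urns, one after another, with $1,2,\dots,d+2$ balls. Let $D=(d+2)(d+3)/2$ be its length, and $\mu\in\Delta$ its vector of letter frequencies, so that $\mu_i\ge1/D$.

The run ending in $i$ adds $i\e_0+\e_{\min(i+1,d+1)}$ to the class counts. So no completed run lowers any count, and a round raises every count by at least one. In other words, every coordinate of $F\mu$ is at least $1/D$. Define
\[
\ell(t)=\mathbf c^d+tF\mu,\qquad h(t)=\log\frac{2D}{\kappa t}\quad(0<t\le1).
\]
Then $\ell\in\Gamma_d$ and $\ell_i(t)\ge t/D$ for all $i$. The function $h$ is positive and decreasing.

\begin{lemma}\label{seed}
Let $i_n$ be the class of some initial urn, and let $s_1s_2\cdots$ be the word $i_nBBB\cdots$. For $1\le m\le n$,
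\[
\frac1n\log P(W_1=s_1,\dots,W_m=s_m)\ge-\int_0^{m/n}h\,dt .
\]
\end{lemma}

\begin{proof}
Class $i_n$ is occupied at the start, and after the first letter there is at least one empty urn. Hence, when any run of the $k$th round begins, class $0$ holds at least $k$ urns and every other class at least $k-1$. Within a run, each letter $i\ge1$ follows the letter $i-1$, which has just added an urn to class $i$. So each letter of the $k$th round names a class holding at least $k$ urns.

If $s_j$ belongs to the $k$th round, then $j\le1+kD\le2kD$. Thus, for every $j\ge1$, class $s_j$ holds at least $j/(2D)$ urns before step $j$. By \eqref{lown} and induction, $s_j$ has conditional probability at least $\kappa j/(2Dn)=e^{-h(j/n)}$. Since $h$ decreases, $\frac1n\sum_{j\le m}h(j/n)\le\int_0^{m/n}h$.
\end{proof}

\subsubsection{Step 2: Interpolation with a decaying weight}

\begin{lemma}\label{interp}
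Let $\varphi\in\Gamma_d$ and $0<\delta<1$. Put
\[
\theta(t)=\min\bigl(1,\sqrt{\delta/t}\,\bigr),\qquad \psi=(1-\theta)\varphi+\theta\ell .
\]
Then $\psi\in\Gamma_d$, $\psi=\ell$ on $[0,\delta]$, and $\|\psi-\varphi\|\le2\sqrt\delta$. On $[\delta,1]$, all coordinates of $\psi$ and (almost everywhere) of its velocity $q$ are at least $\delta/(2D)$. Moreover,
\begin{equation}\label{cost}
\int_\delta^1L_d(t,\psi)\,dt\le I_d(\varphi)+\int_\delta^1\theta h\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be the velocity of $\varphi$, and let $\bar v(t)=\frac1t\int_0^tv\in\Delta$. Then $\ell(t)-\varphi(t)=tF(\mu-\bar v(t))$, whose coordinates are at most $2t$ in absolute value. As $t\theta(t)\le\sqrt\delta$, we get $\|\psi-\varphi\|\le2\sqrt\delta$.

For $t>\delta$ we have $t\dot\theta=-\theta/2$, and so
\begin{equation}\label{key}
q=(1-\theta)v+\theta\mu+t\dot\theta\,(\mu-\bar v)=(1-\theta)\,v+\theta\,\frac{\mu+\bar v}2 .
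\end{equation}
This is a convex combination of probability vectors, so $\psi\in\Gamma_d$. On $[\delta,1]$ we have $q_i\ge\theta\mu_i/2\ge\sqrt\delta/(2D)$ and $\psi_i\ge\theta t/D\ge\delta/D$.

Since $u$ is affine in $x$, we also have $u(t,\psi)=(1-\theta)u(t,\varphi)+\theta u(t,\ell)$, with the same weights as in \eqref{key}. Joint convexity of $R$ therefore gives
\[
L_d(t,\psi)\le(1-\theta)L_d(t,\varphi)+\theta R\Bigl(\frac{\mu+\bar v}2\,\Big\|\,u(t,\ell(t))\Bigr)\le L_d(t,\varphi)+\theta h .
\]
In the last step we used $R(a\|b)\le\max_i\log(1/b_i)$ and $u_i(t,\ell(t))\ge\kappa t/D$, which follows from \eqref{low}. Integrating proves \eqref{cost}.
\end{proof}

\subsubsection{Step 3: Change of measure}

Fix $\varphi$ with $I_d(\varphi)<\infty$, and fix $r>0$. Take $\delta\in(0,1)$ with $2\sqrt\delta<r/2$, and let $\psi$ and $q$ be as in Lemma~\ref{interp}. Put $m=\lceil\delta n\rceil$. Now let $Q$ be the law of the word whose first $m$ letters are $s_1,\dots,s_m$, and whose later letters are independent, the $j$th distributed according to the value of $q^n$ on the $j$th cell.

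We first check that
\begin{equation}\label{lln}
Q\bigl(\|\varphi^W-\psi\|<r'\bigr)\to1\qquad\text{for every }r'>0 .
\end{equation}
On $[0,m/n]$ the path $\varphi^W$ is deterministic and uniformly within $o(1)$ of $\ell$, hence of $\psi$. On each later cell its mean increment is exactly that of $\psi$. So, for fixed $t$, each coordinate of $\varphi^W(t)-\psi(t)$ has mean $o(1)$ and variance at most $1/n$. All coordinates of $\varphi^W$ and $\psi$ are $1$-Lipschitz, so Chebyshev's inequality at finitely many times gives \eqref{lln}.

Next let $w\to\psi$ with $Q(w)>0$. Eventually all coordinates of $\varphi^w$ are at least $\delta/(4D)$ on $[\delta,1]$. By Lemma~\ref{seed}, \eqref{lown} and induction on the letters, we then have $P(w)>0$ and $\rho_i^w\ge\kappa\delta/(4D)$ on $[m/n,1)$. Thus $\log(\rho_i^w/q_i^n)$ is uniformly bounded there, and Lemmas~\ref{seed} and~\ref{conv} give
\[
\frac1n\log\frac{P(w)}{Q(w)}\ge-\int_0^{m/n}h\,dt+\int_{m/n}^1\sum_iv_i^w\log\frac{\rho_i^w}{q_i^n}\,dt
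\;\longrightarrow\;-\int_0^\delta h\,dt-\int_\delta^1L_d(t,\psi)\,dt .
\]
By \eqref{cost}, the limit is at least $-I_d(\varphi)-\int_0^1\theta h\ge-I_d(\varphi)-C\sqrt\delta$, where $C=\int_0^1t^{-1/2}h(t)\,dt<\infty$. Hence there is $r'\in(0,r/2)$ such that
\[
P(w)\ge e^{-n(I_d(\varphi)+(C+1)\sqrt\delta)}\,Q(w)
\]
whenever $n$ is large and $\|\varphi^w-\psi\|<r'$. All these words satisfy $\|\varphi^w-\varphi\|<r$. Summing over them and using \eqref{lln}, we obtain
\[
\liminf_n\frac1n\log P\bigl(\|\X^{n,d}-\varphi\|<r\bigr)\ge-I_d(\varphi)-(C+1)\sqrt\delta .
\]
Letting $\delta\downarrow0$ proves (L), and with it Theorem~\ref{fin}.\qed

\section{Proof of Theorem \ref{inf}}\label{secinf}

The space $\mathcal X$ is metrizable, and the paths $\X^{n,\infty}$ lie in a fixed product of compact sets. The sets
\[
N_{d,r}(\xi)=\Bigl\{\eta\in\mathcal X:\max_{i\le d}\|\eta_i-\xi_i\|<r\Bigr\},\qquad d\ge0,\ r>0,
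\]
form a neighborhood base at $\xi$. The coordinates of $\X^{n,d}(t)$ sum to $t+c^n$, so
\[
\bigl\{\|\X^{n,d}-\pi_d\xi\|<r\bigr\}\subset\bigl\{\X^{n,\infty}\in N_{d,r}(\xi)\bigr\}
\subset\bigl\{\|\X^{n,d}-\pi_d\xi\|<(d+1)r+|c^n-c|\bigr\}.
\]
Hence (U) and (L) for every $d$ imply (U) and (L) for $\X^{n,\infty}$, with
\[
J(\xi)=\sup_{d\ge0}I_d(\pi_d\xi).
\]
By Lemma~\ref{local}, the LDP holds with good rate function $J$. This function is convex, since each $\pi_d$ is affine. It remains to show that $J=I^\infty$.

If $\pi_d\xi\in\Gamma_d$ for all $d$, then $\xi\in\Gamma^\infty$ by \eqref{v}. So $J=\infty$ off $\Gamma^\infty$. Conversely, let $\xi\in\Gamma^\infty$ and $v_i=1-[\dot\xi]_i$. The last coordinate of $\pi_d\xi$ is
\begin{equation}\label{tail}
t+c-[\xi(t)]_d=\sum_{i>d}c_i+\int_0^tv_d\,ds .
\end{equation}
This is nonnegative, and it tends to $0$ as $d\to\infty$ because $\sum_dv_d\le1$. The velocity of $\pi_d\xi$ is $(v_0,\dots,v_d,1-\sum_{i\le d}v_i)\in\Delta$. Thus $\pi_d\xi\in\Gamma_d$ for all $d$.

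By \eqref{u} and \eqref{v}, the two probability vectors that define $L_d(t,\pi_d\xi)$ arise from those that define $L_{d+1}(t,\pi_{d+1}\xi)$ by merging the last two entries. The log-sum inequality
\[
(a+a')\log\frac{a+a'}{b+b'}\le a\log\frac ab+a'\log\frac{a'}{b'}
\]
therefore shows that $L_d(t,\pi_d\xi)\ge0$ is nondecreasing in $d$ for almost every $t$. Its limit exists, and monotone convergence gives $J(\xi)=I^\infty(\xi)$.\qed

\begin{thebibliography}{99}

\bibitem{AAPR} A. Agazzi, L. Andreis, R. I. A. Patterson and D. R. M. Renger (2022). Large deviations for Markov jump processes with uniformly diminishing rates. \emph{Stochastic Process. Appl.} \textbf{152} 533--559.

\bibitem{BA} A.-L. Barab\'asi and R. Albert (1999). Emergence of scaling in random networks. \emph{Science} \textbf{286} 509--512.

\bibitem{BRST} B. Bollob\'as, O. Riordan, J. Spencer and G. Tusn\'ady (2001). The degree sequence of a scale-free random graph process. \emph{Random Structures Algorithms} \textbf{18} 279--290.

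\bibitem{BMS} W. Bryc, D. Minda and S. Sethuraman (2009). Large deviations for the leaves in some random trees. \emph{Adv. in Appl. Probab.} \textbf{41} 845--873.

\bibitem{CS} J. Choi and S. Sethuraman (2013). Large deviations for the degree structure in preferential attachment schemes. \emph{Ann. Appl. Probab.} \textbf{23} 722--763. arXiv:1105.6047.

\bibitem{CHJ} F. Chung, S. Handjani and D. Jungreis (2003). Generalizations of Polya's urn problem. \emph{Ann. Comb.} \textbf{7} 141--153.

\bibitem{DZ} A. Dembo and O. Zeitouni (1998). \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, New York.

\bibitem{DMN} K. Doku-Amponsah, F. O. Mettle and E. N. N. Nortey (2014). Large deviation principle for the empirical degree measure of preferential attachment random graphs. arXiv:1404.1205.

\bibitem{DE} P. Dupuis and R. S. Ellis (1997). \emph{A Weak Convergence Approach to the Theory of Large Deviations}. Wiley, New York.

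\bibitem{DNW} P. Dupuis, C. Nuzman and P. Whiting (2004). Large deviation asymptotics for occupancy problems. \emph{Ann. Probab.} \textbf{32} 2765--2818.

\bibitem{DRW} P. Dupuis, K. Ramanan and W. Wu (2016). Large deviation principle for finite-state mean field interacting particle systems. arXiv:1601.06219.

\bibitem{F} S. Franchini (2014). Large deviations for generalized Polya urns with arbitrary urn function. arXiv:1412.5762.

\bibitem{SW} A. Shwartz and A. Weiss (2005). Large deviations with diminishing rates. \emph{Math. Oper. Res.} \textbf{30} 281--310.

\end{thebibliography}
\end{document}
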